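\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\ed{\stackrel{d}{=}}\def\eps{\varepsilon}\def\KL{\mathrm{KL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Iterated spacings of exponential points converge to a scale invariant Poisson point process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}
A scale invariant Poisson point process is known to have the same distribution as its set of spacings. It is shown here that this fixed point is an attractor. Take any ergodic scale invariant point process, subject to a second moment condition, and multiply its points once by independent exponential variables. Then the iterated spacings converge, in distribution and in relative entropy per point, to the Poisson process of the same rate. For the reverse operation, which lays the points end to end in size-biased order, convergence in distribution holds with no initial randomization. The proof replaces the usual monotone coupling by an entropy estimate and a maximum principle.

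\section*{Key words}
scale invariant Poisson spacings, iterated spacings, size-biased order, convergence to equilibrium, relative entropy, maximum principle

\section{Introduction}

A random locally finite subset $X$ of $\R_+:=(0,\infty)$ is \emph{scale invariant} if $\log X$ is a stationary point process on the line, and \emph{ergodic} if $\log X$ is ergodic. The mean measure of $X$ is then $\theta x^{-1}dx$. We call $\theta$ the \emph{rate}, and always suppose $0<\theta<\infty$. An ergodic $X$ can be listed in increasing order as $(X_z,z\in\Z)$, and its set of \emph{spacings} is
\[
\Delta X:=\{X_{z+1}-X_z:z\in\Z\}.
\]
The operation $\Delta$ commutes with scaling and sends each point to one new point, so it preserves the rate. Write PPP$(\theta)$ for the scale invariant Poisson process with rate $\theta$.

\begin{theorem}[Arratia \cite{A98,A02}; Arratia, Barbour and Tavar\'e \cite{ABT}]\label{t:fixed}
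If $X$ is a PPP$(\theta)$, then so is $\Delta X$.
\end{theorem}

Pitman and You \cite{PY} explained this identity as follows. Let $(\eps_z)$ be independent standard exponential variables, independent of a scale invariant point process $S$, and put
\begin{equation}\label{e:X}
T(t):=\sum_z S_z\eps_z1(S_z\le t),\qquad X:=\Delta\,range(T)=\{S_z\eps_z:z\in\Z\}.
\end{equation}
If $S$ is a PPP$(\theta)$, then $T$ is a self-similar additive gamma process, and both $range(T)$ and $X$ are PPP$(\theta)$.

A distributional fixed point raises the question of whether it is also the limit of the iteration. Some randomness is needed for that. The set $\{2^z\}$ equals its own spacings, and a random dilation makes it ergodic and scale invariant. Our main result is that the exponential variables in \eqref{e:X} supply enough randomness, whatever the jump times. We assume only
\begin{equation}\label{e:mom}
\E\big[\#(S\cap[1,e])^2\big]<\infty,\qquad \E\log\min\big(S\cap(1,\infty)\big)<\infty .
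\end{equation}
Let $\KL$ denote relative entropy.

\begin{theorem}\label{t:main}
Let $S$ be an ergodic scale invariant point process with rate $\theta$ which satisfies \eqref{e:mom}, and let $X=\{S_z\eps_z\}$. Then $\Delta^nX$ converges in distribution to a PPP$(\theta)$. Moreover, if $P_{n,m}$ is the Palm distribution of $m$ successive ratios of adjacent points of $\Delta^nX$, smaller over larger, then
\begin{equation}\label{e:main}
\lim_{n\to\infty}\ \sup_{m\ge1}\ \frac1m\,\KL\big(P_{n,m}\mid \mathrm{beta}(\theta,1)^{\otimes m}\big)=0 .
\end{equation}
\end{theorem}

No randomness is added after the first step. Thus
\begin{itemize}
\item \emph{whatever the ergodic jump times, subject to \eqref{e:mom}, repeatedly sorting and differencing the range of $T$ erases everything about them but their rate.}
\end{itemize}

The operation $\Delta$ has a natural random right inverse. Given a point process $Y$, lay intervals of lengths $Y_z$ end to end, in size-biased order from right to left, and record their endpoints:
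\begin{equation}\label{e:Sigma}
\Sigma Y:=\Big\{\sum_i Y_i\,1(Y_i/\eps_i\le Y_z/\eps_z):z\in\Z\Big\}.
\end{equation}
The proofs of Theorem \ref{t:fixed} in \cite{A02,PY} show that $\Sigma$ fixes PPP$(\theta)$. We iterate $\Sigma$ with fresh exponential variables at each step.

\begin{theorem}\label{t:rev}
Let $Y$ be any ergodic scale invariant point process with rate $\theta$ which satisfies \eqref{e:mom}. Then $\Sigma^nY$ converges in distribution to a PPP$(\theta)$. In particular, $\Sigma Y\ed Y$ only if $Y$ is Poisson.
\end{theorem}

On the logarithmic scale, $\Delta$ and $\Sigma$ are conservative particle systems. Known theorems of this kind, such as those of Dobrushin \cite{Do} and Mountford and Prabhakar \cite{MP}, use independence of the particles or a monotone coupling. Neither is available here. For instance, when $\Sigma$ acts on two points $y<y'$, the smaller new point exceeds $y$ with probability $y/(y+y')$, which decreases in $y'$.

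Entropy estimates point to a \emph{mixture} of Poisson processes as the limit. The main difficulty is to exclude this, since the local rate might keep varying over longer and longer distances. We do so by measuring speed. In equilibrium, one step decreases the logarithm of a point, on average, by
\begin{equation}\label{e:H}
H(\theta):=-\int_0^1\theta v^{\theta-1}\log(1-v)\,dv=\sum_{m\ge1}\frac{\theta}{m(m+\theta)} .
\end{equation}
The flux $\theta H(\theta)$ is strictly convex, so a proper mixture moves too fast. But we show that the point which is furthest ahead of schedule sees a local rate of at most $\theta$, so that even this point cannot move too fast.

The argument is arranged as follows.
\begin{itemize}
\item Section \ref{s:fin} sets up a model with finitely many points.
\item Section \ref{s:diss} shows that the local irregularity of its density is summable over time.
\item Section \ref{s:max} defines the leading point by a soft maximum, and bounds the crowding near it.
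\item Section \ref{s:speed} proves the sharp bound on speed.
\item Section \ref{s:ent} deduces convergence of the entropy.
\item Section \ref{s:inf} proves Theorems \ref{t:main} and \ref{t:rev}.
\item Section \ref{s:hist} discusses earlier work and what remains open.
\end{itemize}

\section{Finitely many exponential points}\label{s:fin}

List the points of $-\log S$ as $\cdots<u_0\le0<u_1<\cdots$, and set
\begin{align*}
\Lambda_k&:=2+\sup_{j\ne k}\frac{|u_j-u_k|}{|j-k|}+\sup_{R\ge1}\frac{\#\{j:|u_j-u_k|\le R\}}R,\\
\Xi_k(\eta)&:=\sup_j\big(|u_j-u_k-(j-k)/\theta|-\eta|j-k|\big).
\end{align*}

\begin{lemma}\label{l:typ}
Almost surely $u_N/N\to1/\theta$, and for every $\eta>0$,
\begin{equation}\label{e:UI}
\lim_{A\to\infty}\limsup_{N\to\infty}\frac1N\sum_{k=1}^N\Lambda_k\,1\big(\Lambda_k>A\text{ or }\Xi_k(\eta)>A\big)=0 .
\end{equation}
\end{lemma}
\begin{proof}
Under the Palm measure the gaps $u_{k+1}-u_k$ are stationary and ergodic with mean $1/\theta$. They have finite variance by the second condition in \eqref{e:mom}. So $\Xi_k(\eta)<\infty$, and the first supremum in $\Lambda_k$ is in $L^2$ by the maximal ergodic theorem.

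Let $M$ be the second supremum with $u_k$ replaced by $0$. Under the stationary measure $M\in L^2$, by the same theorem and \eqref{e:mom}. The Palm mean of the second supremum is at most $2\theta^{-1}\E[M\,\#\{j:u_j\in[0,1]\}]<\infty$. Now apply the ergodic theorem.
\end{proof}

Until Section \ref{s:inf} we fix a sequence $(u_j)$ with these properties. For $N\ge2$ put $s_j:=e^{u_j}$ and $X^0:=\{\eps_j/s_j:1\le j\le N\}$. Given the $N$ points $y_1>\cdots>y_N$ of $X^n$, put $y_{N+1}:=0$ and
\[
g_k:=y_k-y_{k+1},\quad \tau_k:=-\log y_k,\quad \xi_k:=\tau_{k+1}-\tau_k,\quad
\rho_k:=\frac{y_k}{g_k}=\frac1{1-e^{-\xi_k}} .
\]
We call $\tau_k$ the \emph{depth} of the point of rank $k$. Define $X^{n+1}:=\{g_1,\dots,g_N\}$. The time $n$ is shown as a superscript when needed.

\begin{lemma}\label{l:exp}
For each $n$ there are random \emph{rates} $s^n_1<\cdots<s^n_N$ in $[s_1,N^ns_N]$, and standard exponential \emph{marks} $\eps^n_j$, independent of each other and of the rates, such that $X^n=\{\eps^n_j/s^n_j\}$. For $n\ge1$ we have $\eps^n_j/s^n_j=g^{n-1}_j$.
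\end{lemma}
\begin{proof}
Condition on the rates at time $n$. Let $\sigma(k)$ be the label of the point $y_k$, and put $s^{n+1}_k:=s^n_{\sigma(1)}+\cdots+s^n_{\sigma(k)}$. Then $\sum_k s^n_{\sigma(k)}y_k=\sum_k s^{n+1}_kg_k$. So given $\sigma$, the $g_k$ are independent exponential variables with rates $s^{n+1}_k$.
\end{proof}

It follows that for fixed $n$, as $N\to\infty$,
\begin{equation}\label{e:range}
\E(\tau_N-\tau_1)\le N/\theta+o(N),\qquad
\P\big(-\sqrt N\le\tau_1\le\tau_N\le u_N+\sqrt N\big)=1-O(N^{-2}).
\end{equation}

Let $p_n$ be the density of $(y_1,\dots,y_N)$ at time $n$, and let $\eps_{(k)}$ be the mark of the point of rank $k$. Since $p_n$ is a mixture of products of exponential densities,
\begin{equation}\label{e:mu}
\mu_k:=\E(\eps_{(k)}\mid X^n)=-y_k\frac{\partial}{\partial y_k}\log p_n .
\end{equation}
Equivalently, $\mu_k-1$ is the derivative in $\tau_k$ of the log density of the depths. By Jensen's inequality,
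\[
\E\sum_k\mu_k=N,\qquad \E\sum_k(\mu_k-1)^2\le N,\qquad \E\sum_k\mu_k^4\le24N,
\]
and $L_n:=\E\sum_k\log\mu_k\in[-\gamma N,0]$, where $\gamma$ is Euler's constant. Finally let
\[
D_n:=\E\log\Big(p_n(X^n)\prod_ky_k\Big),
\]
which is minus the differential entropy of the ranked depths.

\begin{lemma}\label{l:ent}
(a) For fixed $n$,
\[
\KL\big(\mathrm{law}(\xi_1,\dots,\xi_{N-1})\mid\exp(\theta)^{\otimes(N-1)}\big)\le D_n-N(\log\theta-1)+o(N).
\]
(b) Cut the line into intervals $I$ of length $\ell$, and let $N_I$ be the number of depths in $I$. Number the points in uniform random order. Condition on the interval containing each, and let $\mathcal K_\ell$ be the expected relative entropy of the depths with respect to independent uniform points in these intervals. Then
\[
D_n\le\E\sum_I\log\frac{N_I!}{\ell^{N_I}}+\mathcal K_\ell,\qquad \mathcal K_\ell\le\ell^2\,\E\sum_k(\mu_k-1)^2 .
\]
\end{lemma}
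\begin{proof}
Write $h$ for entropy. For (a), the left side is $-h(\xi)+\theta\E(\tau_N-\tau_1)-(N-1)\log\theta$. Also $-D_n\le h(\xi)+h(\tau_1)$ and $h(\tau_1)\le O(\log N)$. Now use \eqref{e:range}.

For (b), the randomly numbered depths have entropy $\log N!-D_n$. By the chain rule this also equals
\[
h\big((N_I)_I\big)+\E\log\frac{N!}{\prod_I N_I!}+N\log\ell-\mathcal K_\ell ,
\]
and the first term is non-negative. The bound on $\mathcal K_\ell$ is the logarithmic Sobolev inequality for the uniform law on a cube of side $\ell$. It states that relative entropy is at most $\ell^2$ times Fisher information, in every dimension \cite[Chapter 5]{BGL}.
\end{proof}

By (a), $\liminf_ND_n/N\ge\log\theta-1$. By (b) with $\ell=1$, $D_0=O(N)$. Indeed $\log m!\le m^2$, and Young's convolution inequality gives
\[
\E\sum_IN_I^2\le N+\sum_I(\E N_I)^2\le N+C\sum_{k\le N}\Lambda_k .
\]
The next four sections prove the following.

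\begin{theorem}\label{t:fin}
Every sequence $N\to\infty$ has a subsequence along which $D_n/N$ has a limit $D_n^*$ for each $n$, with $D^*_n\downarrow\log\theta-1$ as $n\to\infty$.
\end{theorem}

\section{Irregularity is summable}\label{s:diss}

Call a rank $k<N$ \emph{$(R,\zeta)$-irregular} if $\xi_k\le R$ and $|\log(\mu_{k+1}/\mu_k)|>\zeta$.

\begin{proposition}\label{p:diss}
For $n\ge1$ we have $D_n\le D_{n-1}$, and
\[
\E\,\#\{(R,\zeta)\text{-irregular ranks at time }n\}\le C(R,\zeta)\,\delta_n,
\]
where $\delta_n:=2(D_{n-1}-D_n)+L_n-L_{n-1}\ge0$.
\end{proposition}
\begin{proof}
Let $y,g,\mu$ refer to time $n-1$, and let $\mu'_k$ be the value of \eqref{e:mu} at the point $g_k$ of $X^n$. To recover $X^{n-1}$ from $X^n$ we must put the points of $X^n$ in an order $g_1,\dots,g_N$, and set $y_k=\sum_{i\ge k}g_i$. This map has unit Jacobian, so $p_n=\sum p_{n-1}(y)$, summed over orders. The conditional law $P$ of the order given $X^n$ is $p_{n-1}(y)/p_n$. Differentiating the sum gives
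\begin{equation}\label{e:score}
\E\sum_k\frac{g_k}{\mu'_k}\sum_{i\le k}\frac{\mu_i}{y_i}=N ,
\end{equation}
because for each point of $X^n$ the corresponding term has conditional mean $1$ given $X^n$.

Attach positive weights $\hat g$ to the points of $X^n$. The size-biased law $P_{\hat g}$ gives an order the probability $\prod_k\hat g_k/\hat y_k$, where $\hat y_k:=\sum_{i\ge k}\hat g_i$. For $\hat g=g$ the definitions give
\[
\E\,\KL(P\mid P_g)=D_{n-1}-D_n .
\]
Now take $\hat g_k=g_k/\mu'_k$. Then \eqref{e:score} says $\E\sum_i\mu_i\hat y_i/y_i=N$, so $\E\sum_i\log(\mu_i\hat y_i/y_i)\le0$. Hence
\[
\E\,\KL(P\mid P_{\hat g})=D_{n-1}-D_n+L_n+\E\sum_i\log\frac{\hat y_i}{y_i}\le D_{n-1}-D_n+L_n-L_{n-1}.
\]
By Jensen's inequality the sum of the two relative entropies is at least $-2\log\sum\sqrt{P_gP_{\hat g}}$.

A size-biased order is generated by independent exponential clocks. So the relative orders within disjoint pairs are independent, and the odds within a pair are the ratio of its weights. Keeping only these relative orders can only increase the affinity $\sum\sqrt{P_gP_{\hat g}}$. For a pair of ranks $k,k+1$ with $k$ irregular, the odds under $P_g$ lie in $[1,e^R]$, and those under $P_{\hat g}$ differ by a factor beyond $e^{\pm\zeta}$. Such a pair contributes a factor at most $e^{-c_0(R,\zeta)}<1$ to the affinity. Apply this to even and odd $k$ separately.
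\end{proof}

From now on $N\to\infty$ along a subsequence on which $D_n/N$ and $L_n/N$ converge for all $n$. The limits $\delta_n^*:=\lim\delta_n/N$ telescope, so
\begin{equation}\label{e:sum}
\sum_{n\ge1}\delta^*_n<\infty .
\end{equation}

\section{The leading point}\label{s:max}

Fix a \emph{center} $c\in\{1,\dots,N\}$ and parameters $0<\alpha\le1/8$ and $0<\beta_-\le\min(1,\beta_+)$. Put
\[
\kappa_k:=\begin{cases}e^{-\beta_-(k-c)}&(k\le c)\\ e^{-\beta_+(k-c)}&(k\ge c),\end{cases}
\qquad Z_n:=\sum_k\kappa_ky_k^{-\alpha},\qquad w_k:=\frac{\kappa_ky_k^{-\alpha}}{Z_n}.
\]
Choose a random rank $K$, the \emph{root}, equal to $k$ with conditional probability $w_k$ given everything else. Write $\langle\cdot\rangle_n$ for expectation with $K$ included. Quantities such as $\rho$ written without an index are evaluated at $K$. We need three elementary facts.

\emph{One step.} Since $g_k\le y_k$, every ranked point decreases in one step. Since $\kappa$ is decreasing, the rearrangement inequality applies. So
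\begin{equation}\label{e:step}
Z_n\le Z_{n+1}\le Z'_{n+1}:=\sum_k\kappa_kg_k^{-\alpha}=Z_n\sum_kw_k\rho_k^\alpha .
\end{equation}

\emph{Moving the root.} Let $U_R$ be the number of depths in $[\tau_K-R,\tau_K)$. Comparing $w_k$ with $w_{k\mp m}$ and summing over $k$ gives
\begin{equation}\label{e:shift}
\P(U_R\ge m)\le e^{\alpha R-\beta_-m},\qquad \P(K+m\le N,\ \tau_{K+m}-\tau_K\ge R)\le e^{\beta_+m-\alpha R}.
\end{equation}

\emph{Moving one point.} Condition on the rates and on all points but one. That point $z$ has density $r(z)=se^{-sz}$, where $s$ is its rate. Let $W(z)$ be the probability that a given other point is the root. Then
\begin{equation}\label{e:move}
W(z)\le8e^{\beta_+}W(z')\quad\text{if }\tfrac18\le z/z'\le8,\qquad W(z)\le e^{\beta_+}W(z')\quad\text{if }z\le z' .
\end{equation}
Indeed, the rank of the other point changes by at most one. Also $Z_n$ is decreasing in $z$, and in the first case it changes by a factor at most $8^\alpha$.

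We measure crowding just below a point as follows. For $0<b\le1/4$ put $a:=1/(2b)$ and
\[
Q_k:=\sum_{i\ge k}\Big(\frac{y_i}{y_k}\Big)^b,\qquad q_j:=\sum_{i=j}^N\Big(\frac{s_j}{s_i}\Big)^b,\qquad B:=\sum_{j=1}^N\kappa_j\Big(\frac{s_j}{s_c}\Big)^\alpha q_j^a .
\]
Note that $B\ge1$ depends only on the initial rates.

\begin{proposition}\label{p:crude}
Let $\Omega:=2e^{\beta_+}/\beta_-$. There is a constant $C$, depending only on $b$, such that for all $n$,
\begin{align}
\langle Q^a\rangle_n+\langle\rho^{5/8}\rangle_n&\le\Omega^CB^{2(1-b/6)^n},\label{e:Q}\\
\big|\E\log(Z_n/s_c^\alpha)\big|&\le C\big((n+1)\log\Omega+\log B\big).\label{e:Z}
\end{align}
\end{proposition}
\begin{proof}
In this proof $\lesssim$ allows a factor $\Omega^{C(b)}$. Put $M_n:=\langle Q^a\rangle_n$.

\emph{Step 1: sorting.} Let $g_1,\dots,g_N$ be positive numbers with decreasing rearrangement $y'$, and let $Q'$ be computed from $y'$. If $j\le k$ is the index of the smallest of $g_1,\dots,g_k$, then $g_j\le y'_k$ and $\sum_{i\ge k}(y_i')^b\le\sum_{i\ge j}g_i^b$. Since $ab=1/2$ and $\sum_{k\ge j}\kappa_k\le2\kappa_j/\beta_-$,
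\begin{equation}\label{e:sort}
\sum_k\kappa_k(y'_k)^{-\alpha}(Q'_k)^a\lesssim\sum_j\kappa_jg_j^{-\alpha-1/2}\Big(\sum_{i\ge j}g_i^b\Big)^a .
\end{equation}
When the $g_i$ are the spacings of $X^n$, we have $\sum_{i\ge j}g_iy_i^{b-1}\le y_j^b/b$ by comparison with an integral. So H\"older's inequality gives
\[
\sum_{i\ge j}g_i^b\le\Big(\sum_{i\ge j}g_iy_i^{b-1}\Big)^b\Big(\sum_{i\ge j}y_i^b\Big)^{1-b}\le2y_j^bQ_j^{1-b}.
\]
With $Z_{n+1}\ge Z_n$ and $\alpha+1/2\le5/8$, this yields
\begin{equation}\label{e:rec1}
M_{n+1}\lesssim\langle\rho^{5/8}Q^{a-1/2}\rangle_n .
\end{equation}

\emph{Step 2: the spacing at the root.} Let $y$ be the root point. Then
\[
\rho^{5/8}\le(4Q^{2/3})^{5/8}+\sum_{z\in X^n}(1-z/y)^{-5/8}\,1\big(0<1-z/y<\tfrac14Q^{-2/3}\big).
\]
In the term for $z$, replace $Q$ by its value $\tilde Q$ with $z$ deleted, noting that $\tilde Q\le Q\le2\tilde Q$. Integrate over $z$ with the other points fixed. The integral of this term against $r$ is at most $C\tilde Q^{-1/4}\,y\,r(3y/4)$.

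For $z_1\in[y/4,y/2]$, $z_2\in[y,5y/4]$ and any $t>0$,
\[
r(3y/4)\le r(z_1)^{2/3}r(z_2)^{1/3}\le t\,r(z_1)+t^{-2}r(z_2).
\]
Take $t=\tilde Q^{-1/3}$, and average over $z_1$ and $z_2$. By \eqref{e:move} we may read the result as an expectation in which the point has been moved to $z_1$ or to $z_2$. Now sum over the moved point. There are at most $2Q$ points in $[y/4,y/2]$, and at most $U_1$ in $(y,5y/4]$. Since $2/3-1/4=5/12=(2/3)(5/8)$,
\begin{equation}\label{e:rec2}
\langle\rho^{5/8}Q^{a-1/2}\rangle_n\lesssim\langle(1+U_1)Q^{a-1/12}\rangle_n\lesssim M_n^{1-b/6}.
\end{equation}
The last step uses H\"older's inequality and \eqref{e:shift}.

\emph{Step 3: time zero.} Apply \eqref{e:sort} with $g_j=\eps_j/s_j$, and note that
\[
1/Z_0\le y_c^\alpha\le\Big(\sum_{i\ge c}g_i^b\Big)^{\alpha/b}.
\]
Use H\"older's inequality with exponents $3/2,6,6$, and then Minkowski's inequality. Since $\E\eps^{-15/16}<\infty$, we get $M_0\lesssim Bq_c^{\alpha/b}\le B^2$. Likewise $\E(s_c^\alpha/Z_0)\le CB$. By rearrangement, $\E Z_0\le\sum_j\kappa_j\E g_j^{-\alpha}\le CBs_c^\alpha$. These two bounds and Jensen's inequality give \eqref{e:Z} for $n=0$.

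Now \eqref{e:Q} follows by iterating \eqref{e:rec1} and \eqref{e:rec2}. By \eqref{e:step},
\[
0\le\E\log(Z_{n+1}/Z_n)\le\log\langle\rho^{5/8}\rangle_n ,
\]
and summing gives \eqref{e:Z}.
\end{proof}

Since $\kappa_c=1$, the quantity $Z_T$ bounds the displacement of the point of rank $c$:
\begin{equation}\label{e:disp}
\alpha(\tau^T_c-u_c)\le\log(Z_T/s_c^\alpha).
\end{equation}

\begin{corollary}\label{c:dom}
There is an absolute constant $C$ such that $\E(\tau_c^T-u_c)\le CT\Lambda_c$ for all $T\ge1$ and $c\le N$.
\end{corollary}
\begin{proof}
Write $\Lambda=\Lambda_c$ and $m=|j-c|$. By definition of $\Lambda$,
\begin{equation}\label{e:q}
m/\Lambda-1\le|u_j-u_c|\le\Lambda m,\qquad q_j\le C(b)\Lambda^2(1+m).
\end{equation}
Take $\alpha=1/8$, $b=1/4$, $\beta_+=\Lambda$ and $\beta_-=1/(16\Lambda)$. Then $\kappa_j(s_j/s_c)^\alpha\le2e^{-m/(16\Lambda)}$, so $B\le\Lambda^C$. Apply \eqref{e:Z} and \eqref{e:disp}.
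\end{proof}

\section{The sharp bound on speed}\label{s:speed}

The total increase of depth in one step is $\sum_k\log\rho_k\ge0$. Also $\E\sum_k\tau^0_k\ge\sum_ku_k$. So by Corollary \ref{c:dom} we may pass to a further subsequence along which the \emph{speeds}
\[
v_n:=\lim_N\frac1N\,\E\sum_k\log\rho^n_k
\]
exist and are finite.

\begin{proposition}\label{p:speed}
$\displaystyle\limsup_{T\to\infty}\frac1T\sum_{n<T}v_n\le H(\theta)$.
\end{proposition}

Fix $0<\eta<1/2$ and $0<\alpha\le\min(1/8,\theta/2)$, and take
\[
\beta_\pm:=\alpha(1\pm\eta)/\theta .
\]
Call $c$ \emph{good} if $\Lambda_c\le A$ and $\Xi_c(\eta/(4\theta))\le A$. Here $A$ is fixed, and so large that at least half the centers are good when $N$ is large. By \eqref{e:q}, $B$ is bounded over good centers for each $b$. The same is true if $\eta$ is replaced by $\eta/2$ in $\beta_\pm$.

In this section, $\P$ and $\langle\cdot\rangle$ include a uniform choice of a good center $c$ and of a time $n\in\{1,\dots,T\}$. Limits and tightness refer to $N\to\infty$ followed by $T\to\infty$. Constants may depend on $\theta,\alpha,\eta$ and $A$. For $\ell\ge1$ put
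\[
\phi(t):=e^{-|t|/\ell},\qquad \phi_k:=\phi(\tau_k-\tau_K),\qquad\Phi_\ell:=\sum_{k\ne K}\phi_k .
\]
The \emph{$R$-window} is the set of $k\ne K$ with $|\tau_k-\tau_K|\le R$.

\subsection{The density is locally flat}

\begin{lemma}\label{l:reg}
(a) For each $\ell$, $\langle\Phi_\ell^2\rangle$ is bounded.\\
(b) For each $M$, $\lim_{\ell\to\infty}\limsup\P(\Phi_\ell\le M)=0$.\\
(c) For each $R$, the largest ratio $\mu_k/\mu_{k'}$ within the $R$-window tends to $1$ in probability.
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{e:shift} and from \eqref{e:Q} with $b=\min(1/4,1/\ell)$.

Let $\tilde Z_n$ be defined with $\eta/2$ in place of $\eta$. Then $\tilde Z_n/Z_n=\sum_kw_ke^{\alpha\eta|k-c|/(2\theta)}$. Jensen's inequality and \eqref{e:Z} give
\begin{equation}\label{e:loc}
\langle|K-c|\rangle\le CT .
\end{equation}
So $\P(K>N-m)\to0$ for each $m$, and (b) follows from the second bound in \eqref{e:shift}.

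For (c), fix $m,\zeta$ and $J\ge1$. A given rank is within $JT+m$ of at most $2(JT+m)+1$ centers. So by \eqref{e:loc} and Proposition \ref{p:diss}, the probability that a $(2R,\zeta)$-irregular rank lies within $m$ of $K$ has upper limit, as $N\to\infty$, at most
\[
\frac CJ+\frac1J+C(R,\zeta)\,\frac{JT+m}{T}\sum_{n>T/J}\delta_n^* .
\]
Here the term $1/J$ accounts for the times $n\le T/J$. By \eqref{e:sum} this tends to $0$ as $T\to\infty$ and then $J\to\infty$. The number of points in the window is tight by (a), and $\zeta$ is arbitrary.
\end{proof}

So the $\mu_k$ near the root have a common value. We show next that this value is at most $1$.

\begin{lemma}\label{l:level}
For each $R$, the sum $\Psi_R$ of $(\mu_k-1)^+$ over the $R$-window satisfies $\langle\Psi_R\rangle\to0$.
\end{lemma}
\begin{proof}
Put $\pi_k:=\phi_k/\Phi_\ell$ for $k\ne K$. A point $z$ with rate $s$ has mark $sz$, and $(sz)^2r(z)\le Cr(z/2)$. Halving $z$ changes $W$, $\phi_k$ and $\pi_k$ by bounded factors. So, uniformly in $\ell$,
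\begin{equation}\label{e:L2}
\Big\langle\sum_{k\ne K}\phi_k\eps_{(k)}^2\Big\rangle\le C\langle\Phi_\ell\rangle,\qquad
\Big\langle\sum_{k\ne K}\pi_k\eps_{(k)}^2\Big\rangle\le C .
\end{equation}

\emph{Step 1: a law of large numbers.} Fix $0<\zeta<1$ and $\ell\ge4/\zeta$. Condition on the rates, fix $u\in\R$, and put
\[
F(u):=\sum_k\phi(\tau_k-u),\qquad V(u):=\sum_k(\eps_{(k)}-1)\phi(\tau_k-u).
\]
Both are sums of independent terms, one for each label. Let $m:=\E F(u)$. Both variances are at most $Cm$, because a mark $\eps$ changes $\phi$ by a factor at most $e^{|\log\eps|/\ell}$. The identity $\E(\eps-1)f(\eps)=\E\eps f'(\eps)$ gives $|\E V(u)|\le m/\ell$. Use Markov's inequality if $m\le\sqrt M$, and Chebyshev's otherwise, to get
\begin{equation}\label{e:lln}
\P\big(F(u)\ge M,\ V(u)>\zeta F(u)\mid\text{rates}\big)\le C\zeta^{-2}M^{-1/2}.
\end{equation}

\emph{Step 2: transfer to the root.} In this step $s_j$ and $\eps_j$ are the rates and marks at time $n\ge1$, and $g_j=\eps_j/s_j$. Put $Z^*:=\sum_j\kappa_js_j^\alpha$. By \eqref{e:step} and \eqref{e:Q}, $\E(Z'_n/Z_n)\le C$. By convexity, $\E(Z^*/Z'_n)\le\E\eps^\alpha\le1$. Hence $\P(Z^*>A'Z_n)\le C/\sqrt{A'}$.

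Let $J\le K$ be the index of the smallest of $g_1,\dots,g_K$, so $g_J\le y_K$. On $\{Z^*\le A'Z_n\}$ we have, for $j\le k$,
\[
w_k\le A'e^{-\beta_-(k-j)}\Big(\frac{g_j}{y_k}\Big)^\alpha\,\frac{\kappa_js_j^\alpha}{Z^*}\,\eps_j^{-\alpha}.
\]
Suppose $E_j$ are events whose conditional probabilities given the rates are at most $p$. Summing over $j$ and $k$, and using the Cauchy--Schwarz inequality, we find for $D>1$
\[
\P(E_J\text{ occurs, or }y_K>Dg_J)\le C/\sqrt{A'}+CA'(D^{-\alpha}+\sqrt p\,).
\]
Let $E_j$ be the union of $\{|\log\eps_j|>\log D\}$ and the event in \eqref{e:lln} with $u=\log s_j$. Choosing $A'$, $D$ and $M$ large, in this order, makes the last bound as small as we wish.

Outside the exceptional event, $|\tau_K-\log s_J|\le2\log D$. Take $\ell$ so large that $D^{2/\ell}\le1+\zeta$. Then, if also $\Phi_\ell\ge2M$, we have $F(\log s_J)\ge M$, and therefore
\[
\sum_{k\ne K}\phi_k\eps_{(k)}\le(1+\zeta)^2F(\log s_J)\le(1+\zeta)^3(\Phi_\ell+1).
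\]
Together with Lemma \ref{l:reg}(b) and \eqref{e:L2}, this shows that
\[
\lim_{\ell\to\infty}\limsup\Big\langle\Big(\sum_{k\ne K}\pi_k\eps_{(k)}-1\Big)^+\Big\rangle=0 .
\]

\emph{Step 3: conclusion.} The weights $w_k$ are functions of $X^n$. So by conditioning on $(X^n,K)$, the last display and \eqref{e:L2} remain true with $\mu_k$ in place of $\eps_{(k)}$.

The $\phi_k$ outside the $R'$-window sum to at most $e^{-R'/(2\ell)}\Phi_{2\ell}$. So for large $\ell$ and then large $R'$, nearly all the mass of $\pi$ lies in that window, with high probability. Lemma \ref{l:reg}(c) now shows that the largest $(\mu_k-1)^+$ in any fixed window tends to $0$ in probability. So does $\Psi_R$.

Finally, with $\ell=1$ we have $\Psi_R\le e^R\Phi_1^{1/2}(\sum_{k\ne K}\phi_k\mu_k^2)^{1/2}$. This is bounded in $L^{4/3}$, by Lemma \ref{l:reg}(a) and \eqref{e:L2}.
\end{proof}

\subsection{The spacing at the root}

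\begin{lemma}\label{l:haz}
Let $\theta':=e^{\beta_+}\alpha/\beta_-=e^{\beta_+}\theta/(1-\eta)$. Then $\limsup\P(\xi_K\le t)\le1-e^{-\theta't}$ for each $t>0$.
\end{lemma}
\begin{proof}
Let $G(t):=\P(\xi_K\le t)$. Number the points in uniform random order, and fix all but one of them, including a candidate for the root. Let $f(x)$ be the conditional density of the depth of the remaining point, measured from the candidate. By \eqref{e:mu}, $f'=(\mu-1)f$, where $\mu$ belongs to the moving point. For $0<t\le R$,
\[
f(t)\le\frac1R\int_{-R}^0f(x)\,dx+\int_{-R}^t f'(x)^+\,dx .
\]
By the second bound in \eqref{e:move}, the probability that the candidate is the root when the moving point is at $t$ is at most $e^{\beta_+}$ times that probability when it is at any $x\le t$.

Multiply the display by the former probability, and by the indicator that no fixed point has relative depth in $(0,t]$. Then take expectations, and sum over the choices of the candidate and the moving point. This gives
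\[
G'(t)\le e^{\beta_+}\Big(\frac1R\big\langle U_R\,1(\xi_K>t)\big\rangle+\langle\Psi_R\rangle\Big).
\]
By \eqref{e:shift}, $\langle(U_R-\alpha R/\beta_-)^+\rangle\le C$ uniformly in $R$. Therefore
\[
G'\le\theta'(1-G)+C/R+C\langle\Psi_R\rangle\qquad\text{on }(0,R].
\]
Integrate from $G(0)=0$, apply Lemma \ref{l:level}, and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:speed}]
The variable $\rho^\alpha$ is a decreasing function of $\xi_K$, and is uniformly integrable by \eqref{e:Q}. So Lemma \ref{l:haz} gives
\[
\limsup\langle\rho^\alpha\rangle\le\int_0^1\theta'v^{\theta'-1}(1-v)^{-\alpha}dv=:1+\alpha H_\alpha(\theta').
\]
By \eqref{e:step}, $\E\log(Z_{n+1}/Z_n)\le\langle\rho^\alpha\rangle_n-1$. With \eqref{e:disp}, and \eqref{e:Z} at $n=1$, it follows that the average of $\E(\tau^T_c-u_c)/T$ over good centers has upper limit at most $H_\alpha(\theta')$.

By Corollary \ref{c:dom} and \eqref{e:UI}, the contribution of the other centers to the average over all centers is arbitrarily small when $A$ is large. Hence $\limsup T^{-1}\sum_{n<T}v_n\le H_\alpha(\theta')$. Let $\alpha\to0$ and then $\eta\to0$.
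\end{proof}

\section{Convergence of the entropy}\label{s:ent}

We now prove Theorem \ref{t:fin}. By Proposition \ref{p:speed} and \eqref{e:sum}, there is a sequence $n\to\infty$ along which $\limsup v_n\le H(\theta)$ and $\delta_n^*\to0$. In this section $o(N)$ refers to $N\to\infty$ followed by $n\to\infty$ along that sequence.

We use intervals $I$ of length $\ell\ge1$ as in Lemma \ref{l:ent}. By \eqref{e:range} we need only keep those which meet $[-\sqrt N,u_N+\sqrt N]$. Their total length is $N/\theta+o(N)$. Since $\log\rho_k\ge\max(0,-\log\xi_k)$, Jensen's inequality shows that an interval with $m\ge2$ points contributes at least
\begin{equation}\label{e:crowd}
(m-1)\log\big((m-1)/\ell\big)
\end{equation}
to $\sum_k\log\rho_k$.

\emph{Step 1: $\E\sum_k(\mu_k-1)^2=o(N)$.} Put $V_I:=\sum_{\tau_k\in I}(\eps_{(k)}-1)$. Given the rates, the mean of $V_I$ is the difference between the intensities of depths at the two ends of $I$. Averaged over the offset of the partition, the absolute values of these means sum to at most $2N/\ell$. The conditional variances sum to at most $N$. So for some offset, by the Cauchy--Schwarz inequality,
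\[
\E\sum_I\Big|\sum_{\tau_k\in I}(\mu_k-1)\Big|\le\E\sum_I|V_I|\le CN/\sqrt\ell+o(N).
\]
There are three kinds of interval.
\begin{itemize}
\item Those with more than $M\ge2\ell$ points hold at most $CN/\log(M/\ell)$ points in expectation, by \eqref{e:crowd}.
\item Of the rest, those containing an $(\ell,\zeta)$-irregular rank hold $o(N)$ points in expectation, by Proposition \ref{p:diss}.
\item In each remaining interval, $\sum|\mu_k-1|\le|\sum(\mu_k-1)|+(e^{M\zeta}-1)\sum\mu_k$.
\end{itemize}
Let $\zeta\to0$, then $M\to\infty$, then $\ell\to\infty$. Since $\E\sum\mu_k^4\le24N$, we get $\E\sum|\mu_k-1|=o(N)$, and then the same for the squares.

\emph{Step 2: the local rate is $\theta$.} Let
\[
f(\lambda):=\lambda H(\lambda)=\sum_{m\ge1}\frac{\lambda^2}{m(m+\lambda)},\qquad \chi(\lambda):=\lambda\log(\lambda/\theta)-\lambda+\theta .
\]
Put $f_A(\lambda):=f(\lambda)$ for $\lambda\le A$, and $f_A(\lambda):=\frac12\lambda\log\lambda$ for $\lambda>A$. Since $f''>0$, we can fix a large $A$ and $c_0>0$ such that
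\begin{equation}\label{e:conv}
f_A(\lambda)\ge f(\theta)+f'(\theta)(\lambda-\theta)+c_0\chi(\lambda)\qquad(\lambda\ge0).
\end{equation}

Fix $\zeta>0$. Suppose an interval holds $m\le A\ell$ independent uniform points. If $\ell$ is large, their $m-1$ gaps contribute at least $\ell f(m/\ell)-\zeta\ell$ to $\sum\log\rho_k$, except with probability $\zeta$, uniformly in $m$. This is trivial when $m/\ell$ is small. Otherwise it is the law of large numbers for uniform spacings, with \eqref{e:H}.

By Step 1 and Lemma \ref{l:ent}(b), $\mathcal K_\ell=o(N)$. Relative entropy with respect to a product measure is superadditive. So by Pinsker's inequality, the total variation distances of the actual points in the intervals from uniform points have expected sum $o(N)$. For intervals with $N_I>A\ell$ we use \eqref{e:crowd} instead. Altogether,
\[
\E\sum_I\ell f_A(N_I/\ell)\le\E\sum_k\log\rho_k+C\zeta N+o(N)\le NH(\theta)+C\zeta N+o(N).
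\]
The affine part of \eqref{e:conv} contributes $NH(\theta)+o(N)$ to the left side. Hence
\[
\E\sum_I\ell\chi(N_I/\ell)\le C\zeta N+o(N).
\]

\emph{Step 3.} By Stirling's formula,
\[
\log(m!/\ell^m)\le\ell\chi(m/\ell)+m\log\theta-\theta\ell+1+\log(1+m).
\]
So Lemma \ref{l:ent}(b) gives
\[
D_n\le N(\log\theta-1)+C\big(\zeta+\ell^{-1}\log\ell\big)N+o(N).
\]
Here $\zeta$ is arbitrarily small and $\ell$ arbitrarily large. Since $D_n^*$ is non-increasing and at least $\log\theta-1$, Theorem \ref{t:fin} follows. \qed

\section{Proofs of the main theorems}\label{s:inf}

\begin{proof}[Proof of Theorem \ref{t:main}]
The points of $X$ are almost surely linearly independent over the rationals, and $\Delta$ preserves this property. So each $\Delta^nX$ is simple. It is ergodic, being a factor of an independent marking of $S$.

Let $X^n$ be the finite model built from the same $S$ and $(\eps_z)$. Let $\mathcal W_N$ be the set of $x$ with $0\le-\log x\le N/\theta$. We claim that for fixed $n$, the sets $X^n$ and $\Delta^nX\cap\mathcal W_N$ differ in $o(N)$ points, in probability.

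For $n=0$ this is clear. If two finite sets differ in $d$ points, their sets of spacings differ in at most $3d$. For a scale invariant $Y$ of finite rate, the sets $\Delta(Y\cap\mathcal W_N)$ and $\Delta Y\cap\mathcal W_N$ differ in $o(N)$ points in expectation. Indeed, both have $N+o(1)$ points on average, and all but a small fraction of points move a bounded distance on the logarithmic scale. The claim follows by induction.

Pass to a subsequence along which the claim holds almost surely for all $n$. By the ergodic theorem, the empirical distribution of the blocks $(\xi_k,\dots,\xi_{k+m-1})$ of $X^n$ then converges almost surely to the Palm law of $m$ successive logarithmic gaps of $\Delta^nX$. Fix a realization of $S$ which satisfies Lemma \ref{l:typ}, and for which these convergences hold conditionally almost surely. Then the expected empirical distributions have the same limits.

By convexity and superadditivity, the relative entropy of such an expected empirical distribution with respect to $\exp(\theta)^{\otimes m}$ is at most $m/(N-m)$ times the left side of Lemma \ref{l:ent}(a). Take the further subsequence given by Theorem \ref{t:fin}. Lower semicontinuity of relative entropy yields, for all $m$,
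\[
\frac1m\KL\big(P_{n,m}\mid\mathrm{beta}(\theta,1)^{\otimes m}\big)\le D_n^*-(\log\theta-1),
\]
since $e^{-\xi}$ is beta$(\theta,1)$ when $\xi$ is $\exp(\theta)$. This proves \eqref{e:main}.

So the Palm laws of finitely many gaps converge in total variation to those of a PPP$(\theta)$. The mean gap is always $1/\theta$, so the convergence persists after size-biasing one gap. The Palm inversion formula \cite[Chapter 13]{DVJ} gives convergence of the point processes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rev}]
Let $Y$ be scale invariant with rate $\theta$. The sums in \eqref{e:Sigma} are finite, because $\E\sum_iY_i1(Y_i/\eps_i\le t)=\theta t$. So $\Sigma Y$ is again scale invariant with rate $\theta$.

Put $\mathcal E(Y):=\{\eps_z/Y_z\}$. Apply the computation in Lemma \ref{l:exp}, with rates $Y_z$, to finite sets of labels increasing to $\Z$. Each gap and each partial sum converges. So, given $Y$ and the order of the points of $\mathcal E(Y)$, their spacings are independent exponential variables whose rates are the points of $\Sigma Y$. That is, $\Delta\mathcal E(Y)\ed\mathcal E(\Sigma Y)$, and by induction
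\[
\mathcal E(\Sigma^nY)\ed\Delta^n\mathcal E(Y).
\]
Ergodicity and \eqref{e:mom} pass from $Y$ to $S=1/Y$. So by Theorem \ref{t:main} the right side converges to a PPP$(\theta)$.

The processes $\Sigma^nY$ have the same rate, so they are tight. If $Y_\infty$ is a subsequential limit, then $\mathcal E(Y_\infty)$ is a PPP$(\theta)$. Here distant points are negligible by the bound on the rate.

Let $\mathcal M_m$ be the $m$th factorial moment measure of $-\log Y_\infty$, and let $k(t)=e^{t-e^t}$ be the density of $\log\eps$. Then $\mathcal M_m*k^{\otimes m}\equiv\theta^m$. Since $k$ is positive and continuous, $\mathcal M_m$ is translation bounded, hence tempered. The Fourier transform $\Gamma(1+i\omega)$ of the Schwartz function $k$ has no zeros. So $\mathcal M_m$ is $\theta^m$ times Lebesgue measure. These moment measures determine the Poisson process, so $Y_\infty$ is a PPP$(\theta)$.
\end{proof}

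\section{Historical remarks}\label{s:hist}

\paragraph{The fixed point}
The case $\theta=1$ of Theorem \ref{t:fixed} belongs to the theory of extremal processes begun by Dwass \cite{Dw}. Pitman and Yor \cite{PYor} studied the spacings of general scale invariant random sets. Arratia \cite{A02} obtained the spacing lemma from partial sums in size-biased order, which is the operation $\Sigma$. The description \eqref{e:X}, from which this article starts, is that of Pitman and You \cite{PY}. All these results concern a single step. We know of no earlier convergence theorem for the iterates of $\Delta$ or $\Sigma$ on scale invariant point processes.

\paragraph{Spacings of exponential variables}
Lemma \ref{l:exp} is classical. It is the version for unequal rates of the representation in R\'enyi \cite{Re}, and its iteration goes back to Daniels \cite{Da}. For fixed $N$, sorting and differencing is the Poincar\'e algorithm; see Nogueira \cite{No}. Our order of limits is different, since $N\to\infty$ first. For size-biased orders and their construction from exponential clocks, see \cite{CDK,Gn}.

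\paragraph{Attraction to Poisson processes}
The models for Theorems \ref{t:main} and \ref{t:rev} are the theorems of Dobrushin \cite{Do} and Stone \cite{St} for independent motions, of Mountford and Prabhakar \cite{MP} for queues in series, and of Bahadoran and Mountford \cite{BM} for exclusion processes.

Several ideas in the proof are borrowed. Obtaining local equilibrium from entropy dissipation is the method of Guo, Papanicolaou and Varadhan \cite{GPV}. Combining monotone entropy with Fisher information is in the spirit of Barron \cite{Ba}. Examining the equation only where a test function touches the solution is the idea behind the viscosity solutions of Crandall and Lions \cite{CL}.

What allows these ideas to be combined here is \eqref{e:sum}. At most times of order $T$, it makes the expected number of irregular ranks among \emph{all} the $O(T)$ candidates for the root tend to zero. So local equilibrium holds even at a point selected by looking at the whole configuration.

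\paragraph{What is not proved}
The proof of Theorem \ref{t:main} uses the exponential form of the factors $\eps_z$, through Lemma \ref{l:exp}. We expect that the conclusion holds for every ergodic $X$ with finite relative entropy per point, but we have not proved this. Nor does the argument give a rate of convergence.

\end{document}
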